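\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LP}{\mathrm{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pin}{\phi^{\mathrm{in}}}

\begin{document}
\title[A Short Proof of Well-posedness for Chern-Simons-Schr\"odinger]{A Short Proof of Large Data Well-posedness in the Energy Space of the Chern-Simons-Schr\"odinger System}
\author{Claude}
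\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim proved that the Chern-Simons-Schr\"odinger system in the Coulomb gauge is locally well-posed for large data in $H^s(\R^2)$, $s\ge1$, with a weak Lipschitz bound in $H^{s-1}$ and a lifespan controlled by the $H^1$ norm. We give a short, self-contained proof of the full statement. It rests on three fixed-time bounds for the linearised nonlinearity and one Strichartz estimate for the free Schr\"odinger equation. No paradifferential evolution and no $U^p$ or $V^p$ spaces are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Chern-Simons-Schr\"odinger system of Jackiw and Pi \cite{JP} couples a wave function $\phi:\R_t\times\R^2_x\to\mathbb{C}$ to real potentials $A_0$ and $A=(A_1,A_2)$. It reads
\[
\left\{
\begin{aligned}
(\partial_t+\ii A_0)\phi-\ii\,\bD_j\bD_j\phi&=-\ii\kappa|\phi|^2\phi,\\
\partial_1A_2-\partial_2A_1&=-\tfrac12|\phi|^2,\\
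\partial_tA_j-\partial_jA_0&=-\epsilon_{jk}J_k,
\end{aligned}
\right.
\qquad
\bD:=\nabla+\ii A,\quad J:=\im(\overline\phi\,\bD\phi).
\]
Here $\kappa\in\R$, the symbol $\epsilon_{jk}$ is antisymmetric with $\epsilon_{12}=1$, and repeated indices are summed over $\{1,2\}$. The flow conserves the mass and the energy,
\[
\mathcal{M}=\frac12\int_{\R^2}|\phi|^2\,\mathrm{d}x,\qquad
\mathcal{E}=\int_{\R^2}\Big(\frac12|\bD\phi|^2+\frac\kappa4|\phi|^4\Big)\mathrm{d}x .
\]

We remove the gauge freedom by imposing the Coulomb condition $\dv A=0$. The potentials then solve $-\triangle A_j=-\frac12\epsilon_{jk}\partial_k|\phi|^2$ and $-\triangle A_0=-\operatorname{rot}J$. In terms of the Biot-Savart operator $\K=(\K_1,\K_2)$, where $\K_j:=\epsilon_{jk}\partial_k(-\triangle)^{-1}$, the system becomes
\begin{equation}\label{CSS}
\left\{
\begin{aligned}
(\partial_t-\ii\triangle)\phi&=N(\phi):=-2A\cdot\nabla\phi-\ii V\phi,\\
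V&=A_0+|A|^2+\kappa|\phi|^2,\\
A&=-\tfrac12\K|\phi|^2,\qquad A_0=\K\cdot J .
\end{aligned}
\right.
\end{equation}
This article concerns the initial-value problem for \eqref{CSS}.

Berg\'e, de Bouard and Saut \cite{BBS} solved this problem locally in $H^2$, and constructed global $H^1$ solutions of small mass. Huh \cite{Huh} proved that solutions in $L^\infty_tH^1$ are unique. Well-posedness in $H^s$ for all $s\ge1$, including continuous dependence on the data, is due to Lim \cite{Lim}. Following Bejenaru and Tataru \cite{BT}, Lim moves the low-high part of $A\cdot\nabla\phi$ into the principal operator and builds $U^p$ and $V^p$ spaces adapted to the resulting evolution. The solution is then obtained from two nested iterations and two families of multilinear estimates, one for solutions and one for differences.

In other directions, Liu, Smith and Tataru \cite{LST} treat small data in $H^s$, $s>0$, in the heat gauge. Scattering is proved in \cite{OP} for small localised data and in \cite{LS} under equivariance. Recently Zhao \cite{Zhao} proved global well-posedness in the energy space for Manton's model, a related but different system, by means of a covariant Littlewood-Paley theory.

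\subsection{Statement of Results}
Our purpose is to give a short proof of Lim's theorem \cite[Theorem 1.1]{Lim}. Solutions are understood in the sense of distributions, and $\mathbb{B}_{H^s}(D)$ is the closed ball of radius $D$ about the origin of $H^s$.

\begin{theorem}[Main Theorem]\label{main}
Let $s\ge1$.
\begin{enumerate}[(i)]
\item For each $D>0$ there is $T=T(s,D)>0$ such that every $\pin\in\mathbb{B}_{H^s}(D)$ is the initial value of a solution $\phi\in C([-T,T],H^s)$ of \eqref{CSS}. This solution is a limit of smooth solutions in that space. Any two $L^\infty_tH^1$ solutions with the same initial value coincide on their common interval of existence.
\item The map $\pin\mapsto\phi$ is continuous from $\mathbb{B}_{H^s}(D)$ to $C([-T,T],H^s)$, and any two of these solutions satisfy
\begin{equation}\label{lip}
\|\phi-\phi'\|_{L^\infty_t([-T,T],H^{s-1})}\le C(s)\|\phi(0)-\phi'(0)\|_{H^{s-1}} .
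\end{equation}
\item For each $D_1>0$ there are $T_\star=T_\star(D_1)>0$ and $C_\star=C_\star(s,D_1)$ such that every $H^s$ solution with $\|\phi(0)\|_{H^1}\le D_1$ extends to an element of $C([-T_\star,T_\star],H^s)$, and
\begin{equation}\label{persist}
\|\phi\|_{L^\infty_t([-T_\star,T_\star],H^s)}\le C_\star\|\phi(0)\|_{H^s}.
\end{equation}
In particular, a maximal $H^s$ solution is global if and only if its $H^1$ norm does not blow up in finite time.
\end{enumerate}
\end{theorem}

As in \cite{Lim}, the conservation laws then give global solutions.

\begin{corollary}\label{cor}
Let $s\ge 1$ and $\pin\in H^s$. If $\kappa<0$, assume that $\|\pin\|_{L^2}$ is small enough in terms of $\kappa$. Then the solution extends to $\phi\in C(\R,H^s)$, and $\sup_t\|\phi(t)\|_{H^1}$ is bounded in terms of the mass and the energy.
\end{corollary}

\subsection{Overview of the proof}
The term $A\cdot\nabla\phi$ is harmless in energy estimates, because $A$ is real and divergence free. Energy estimates alone miss the case $s=1$ by a logarithm, so an arbitrarily small gain over the Sobolev embedding is enough. Such a gain is available for \emph{any} $u\in L^\infty_tL^2$ with $(\partial_t-\ii\triangle)u\in L^\infty_tH^{-1}$, whatever the structure of the equation (Lemma \ref{strich}). We may therefore keep the free operator as principal part. Two observations then shorten the argument.

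The first concerns the difference $w$ of two $H^1$ solutions. Its equation contains the nonlocal term $\phi\,\K\cdot\im(\overline w\nabla\phi)$, in which the argument of $\K$ is controlled only in $L^1$. In \cite{Lim} this term is handled by $U^2$--$V^2$ duality, which supplies Strichartz bounds for the test function. In the energy identity, however, the test function is $w$ itself, and Lemma \ref{strich} already applies to $w$. After moving $\K$ to the other factor, we only need to bound $\K(\phi\overline w)$ in $L^\infty$. The same bound controls the difference of the magnetic potentials.

The second is that derivatives of a solution and differences of solutions are both governed by the linearisation $N'(\phi)$. A single fixed-time statement about $N'(\phi)$, Proposition \ref{key}, therefore replaces both families of multilinear estimates. It gives uniform bounds and convergence for the Friedrichs approximations (Section \ref{sec:approx}), and the theorem follows in Section \ref{sec:end}.

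The tools themselves are not new. The Strichartz estimate with loss is the argument of Burq-G\'erard-Tzvetkov \cite{BGT} and Koch-Tzvetkov \cite{KT}. It was combined with energy estimates for the Maxwell-Schr\"odinger system in \cite{NW}, and for \eqref{CSS} by Huh \cite{Huh}, whose work is the closest in method to ours. The use of such an estimate on the difference of two solutions, and a bound like Lemma \ref{Kinf}, appear in \cite[Section 5]{Lim}. Organising a quasilinear problem around its linearisation is standard; see \cite{IT}. So is deducing a gradient bound from a difference bound by translation. Continuity of the flow comes from the nonlinear interpolation argument of Tartar \cite{Tar} and Bona-Scott \cite{BS}, in the local form put forward in \cite{ABITZ}.

We prove everything we take from these works. The only results quoted are the Sobolev, Bernstein and Hardy-Littlewood-Sobolev inequalities (see \cite{BCD}) and the free Strichartz estimate \eqref{free}.

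\section{Notations and Preliminaries}

We write $\|u\|_p$ for the $L^p(\R^2)$ norm, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^\sigma}=\|\langle\nabla\rangle^\sigma u\|_2$. We set $H^\infty=\bigcap_\sigma H^\sigma$ and $(u,v)=\re\int u\overline v\,\mathrm{d}x$. For $0<T\le1$ we abbreviate $L^q([-T,T],X)$ to $L^q_tX[T]$, and omit $[T]$ when it is clear. All constants may depend on $\kappa$. The implicit constant in $\lesssim$ may also depend on $s$ or $\sigma$ when that exponent occurs in the estimate. Any other dependence is displayed, as in $C(M)$.

\subsection{Fourier analysis}
The letters $\lambda,\mu,\nu,\Lambda$ range over $\{1,2,4,\dots\}$. Fix a real radial $\chi\in C^\infty_c(\R^2)$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $\LP_{\le\lambda}$ be the multiplier with symbol $\chi(\xi/\lambda)$. Put $\LP_1=\LP_{\le1}$, and $\LP_\lambda=\LP_{\le\lambda}-\LP_{\le\lambda/2}$ for $\lambda\ge2$. We write $u_\lambda=\LP_\lambda u$ and $u_{\le\lambda}=\LP_{\le\lambda}u$. For $\sigma>0$, the inner product
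\[
(u,v)_\sigma:=\sum_\lambda\lambda^{2\sigma}(u_\lambda,v_\lambda)
\]
induces a norm equivalent to that of $H^\sigma$.

One decomposition serves for all products. Put $f_{\ll\lambda}=f_{\le\max(1,\lambda/8)}$ and $g_{\approx\lambda}=\sum_{\lambda/8\le\nu\le8\lambda}g_\nu$, and write $\mu\succ\lambda$ when $\mu>\max(1,\lambda/8)$. Comparing Fourier supports gives
\begin{equation}\label{dec}
\LP_\lambda(fg)=\LP_\lambda(f_{\ll\lambda}\,g_{\approx\lambda})+\sum_{\mu\succ\lambda}\LP_\lambda(f_\mu\,g_{\le16\mu}).
\end{equation}
The last sum is handled by Young's inequality for sequences:
\begin{equation}\label{young}
\Big\|\lambda^\sigma\sum_{\mu\succ\lambda}c_\mu\Big\|_{\ell^2_\lambda}\lesssim\|\mu^\sigma c_\mu\|_{\ell^2_\mu}\qquad(\sigma>0).
\end{equation}

The operator $\K$ is convolution with the real odd kernel $K_j(x)=-\epsilon_{jk}x_k/(2\pi|x|^2)$. Hence $\int f\,\K g=-\int g\,\K f$, $\dv\K f=0$ and $\K\cdot\nabla f=0$. Moreover
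\begin{equation}\label{K1}
\|\K F\|_4\lesssim\|F\|_{4/3},\qquad
\|\K F\|_\infty\lesssim\|F\|_1+\|F\|_4,\qquad
\|\nabla\K F\|_{H^\sigma}\lesssim\|F\|_{H^\sigma}.
\end{equation}
These follow from the Hardy-Littlewood-Sobolev inequality, from splitting the kernel at $|x|=1$, and from Plancherel's theorem, respectively. Since $|\widehat K(\xi)|=|\xi|^{-1}$, and $K_\lambda:=\LP_\lambda K$ equals $\lambda\psi(\lambda x)$ for $\lambda\ge2$ with a fixed Schwartz function $\psi$, we also have
\begin{equation}\label{K2}
\|\LP_{\le\lambda}K\|_\infty\lesssim\lambda\quad(\lambda\ge1),\qquad
\|K_\lambda\|_1\lesssim\lambda^{-1},\quad\|K_\lambda\|_2\lesssim1\quad(\lambda\ge2).
\end{equation}

\begin{lemma}\label{prod}
Let $\sigma>0$ and $\phi,u,v\in H^\infty$. Let $f$ be a bounded function and $B$ a bounded, real, divergence-free vector field, with $\nabla f,\nabla B\in H^\infty$. Then
\begin{align}
\|fu\|_{H^\sigma}&\lesssim\|f\|_\infty\|u\|_{H^\sigma}+\|\nabla f\|_{H^\sigma}\|u\|_2,\label{P1}\\
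\|\phi\,\K(uv)\|_{H^\sigma}&\lesssim\|\phi\|_{H^{\sigma+1}}\|u\|_2\|v\|_2+\|\phi\|_\infty\big(\|u\|_2\|v\|_{H^\sigma}+\|u\|_{H^\sigma}\|v\|_2\big),\label{P2}\\
|(B\cdot\nabla u,u)_\sigma|&\lesssim\big(\|\nabla B\|_\infty\|u\|_{H^\sigma}+\|\nabla^2B\|_{H^\sigma}\|u\|_2\big)\|u\|_{H^\sigma}.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|u_{\le16\mu}\|_\infty\lesssim\mu\|u\|_2$. So by \eqref{dec},
\[
\|\LP_\lambda(fu)\|_2\lesssim\|f\|_\infty\|u_{\approx\lambda}\|_2+\|u\|_2\sum_{\mu\succ\lambda}\|\nabla f_\mu\|_2,
\]
and \eqref{P1} follows from \eqref{young}.

Next let $h=\K(uv)$. By \eqref{K2} we have $\|h_{\ll\lambda}\|_\infty\lesssim\lambda\|u\|_2\|v\|_2$. Applying \eqref{dec} to $h\phi$, and then to $uv$ together with $\|K_\mu\|_2\lesssim1$, we get
\begin{align*}
\|\LP_\lambda(h\phi)\|_2&\lesssim\lambda\|\phi_{\approx\lambda}\|_2\|u\|_2\|v\|_2+\|\phi\|_\infty\sum_{\mu\succ\lambda}\|h_\mu\|_2,\\
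\|h_\mu\|_2&\lesssim\|u\|_2\|v_{\approx\mu}\|_2+\|v\|_2\sum_{\nu\succ\mu}\|u_\nu\|_2\qquad(\mu\ge2).
\end{align*}
Two applications of \eqref{young} give \eqref{P2}.

Finally, $B\cdot\nabla u=\dv(Bu)$, so \eqref{dec} gives
\[
\LP_\lambda(B\cdot\nabla u)=B_{\ll\lambda}\cdot\nabla u_\lambda+[\LP_\lambda,B_{\ll\lambda}]\cdot\nabla u_{\approx\lambda}+\sum_{\mu\succ\lambda}\dv\LP_\lambda(B_\mu u_{\le16\mu}).
\]
The first term is orthogonal to $u_\lambda$ for $(\cdot,\cdot)$. By the mean value theorem applied to its kernel, the commutator has norm $\lesssim\lambda^{-1}\|\nabla B\|_\infty$ on $L^2$. Thus the second term has $L^2$ norm $\lesssim\|\nabla B\|_\infty\|u_{\approx\lambda}\|_2$. The $\mu$-th summand has $L^2$ norm $\lesssim\lambda\mu\|B_\mu\|_2\|u\|_2\lesssim\|\nabla^2B_\mu\|_2\|u\|_2$. Now \eqref{P3} follows from Cauchy-Schwarz and \eqref{young}.
\end{proof}

\subsection{Strichartz estimates}
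We use the following case of the Strichartz estimates on $\R^2$ \cite[Theorem 2.3.3]{Caz}:
\begin{equation}\label{free}
\|\mathrm{e}^{\ii t\triangle}u\|_{L^8_t(\R,L^{8/3})}\lesssim\|u\|_2 .
\end{equation}
The gain over Bernstein's inequality is recorded by the quantities
\[
\|u\|_Y:=\|u\|_2+\sup_\lambda\lambda^{-9/10}\|u_\lambda\|_\infty,\qquad
R(\phi):=1+\|\phi\|_2+\|\nabla\phi\|_Y .
\]
It is immediate that
\begin{equation}\label{R}
\|u\|_Y\lesssim\|u\|_2+\|u\|_\infty,\qquad
\|\phi_\mu\|_\infty\lesssim\mu^{-1/10}R(\phi),\qquad
\|\phi\|_{H^1}+\|\phi\|_\infty\lesssim R(\phi).
\end{equation}

\begin{lemma}\label{strich}
Uniformly in $0<T\le1$,
\[
\|u\|_{L^8_tY[T]}\lesssim\|u\|_{L^\infty_tL^2[T]}+\|(\partial_t-\ii\triangle)u\|_{L^\infty_tH^{-1}[T]} .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $Q$, and cut $[-T,T]$ into $\lambda$ intervals of equal length. On each such interval $I$, Duhamel's formula, Minkowski's inequality and \eqref{free} give
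\[
\|u_\lambda\|_{L^8_t(I,L^{8/3})}\lesssim\|u_\lambda\|_{L^\infty_tL^2}+|I|\,\|(\partial_t-\ii\triangle)u_\lambda\|_{L^\infty_tL^2}\lesssim Q .
\]
Summing eighth powers and using Bernstein's inequality, we obtain $\|u_\lambda\|_{L^8_tL^\infty}\lesssim\lambda^{1/8+3/4}Q$. Since $\frac78<\frac9{10}$, we may multiply by $\lambda^{-9/10}$ and sum over $\lambda$.
\end{proof}

The gain enters through the following bound.

\begin{lemma}\label{Kinf}
For $\phi\in H^1$ and $u\in Y$ we have $\|\K(\phi u)\|_\infty\lesssim R(\phi)\|u\|_Y$.
\end{lemma}

\begin{proof}
By \eqref{K2}, $\|\LP_1\K(\phi u)\|_\infty\lesssim\|\phi\|_2\|u\|_2$. For $\lambda\ge2$, \eqref{dec}, \eqref{K2} and \eqref{R} give
\[
\|\LP_\lambda\K(\phi u)\|_\infty\lesssim\|K_\lambda\|_1\|\phi\|_\infty\|u_{\approx\lambda}\|_\infty+\|K_\lambda\|_2\|u\|_2\sum_{\mu\succ\lambda}\|\phi_\mu\|_\infty\lesssim\lambda^{-1/10}R(\phi)\|u\|_Y,
\]
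which is summable in $\lambda$.
\end{proof}

\section{The Linearised Nonlinearity}

Time plays no role in this section, and $\phi,w$ are arbitrary functions in $H^1$.

\subsection{Computation of the linearisation}
Put $\rho=1+\|\phi\|_{H^1}$. Using \eqref{K1} and the embeddings $H^1\subset L^p$, $2\le p<\infty$, we find in turn
\begin{equation}\label{basic}
\|A\|_4+\|A\|_\infty\lesssim\rho^2,\qquad
\|\bD\phi\|_2\lesssim\rho^3,\qquad
\|J\|_{4/3}+\|V\|_4\lesssim\rho^4,\qquad
\|N(\phi)\|_2\lesssim\rho^5 .
\end{equation}
The map $N$ is the sum of a trilinear and a quintilinear map over $\R$, evaluated on the diagonal. The same estimates, with different functions in the different slots, show that both are bounded from $H^1$ to $L^2$. Hence $N:H^1\to L^2$ is smooth. Since these maps commute with translations, the Leibniz rule shows that $N:H^{m+1}\to H^m$ is smooth for every integer $m\ge0$. We have
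\begin{equation}\label{FTC}
\partial_jN(\phi)=N'(\phi)\partial_j\phi\quad(\phi\in H^2),\qquad
N(\phi+w)-N(\phi)=\int_0^1N'(\phi+\theta w)w\,\mathrm{d}\theta .
\end{equation}

The derivatives of $A$ and $J$ in the direction $w$ are $a$ and $b+\nabla\im(\overline\phi w)$, where
\[
a:=-\K\re(\overline\phi w),\qquad b:=2\im(\overline w\,\bD\phi)+a|\phi|^2 .
\]
Since $\K\cdot\nabla=0$, the derivative of $A_0$ is $\K\cdot b$. Therefore
\begin{equation}\label{lin}
N'(\phi)w=-2A\cdot\nabla w+G-\ii\phi\,\K\cdot b,\qquad
G:=-\ii Vw-2a\cdot\bD\phi-2\ii\kappa\re(\overline\phi w)\phi .
\end{equation}

\subsection{Fixed-time estimates}

\begin{proposition}\label{key}
For $\phi,w\in H^1$,
\begin{align}
\|N'(\phi)w\|_{H^{-1}}&\lesssim(1+\|\phi\|_{H^1})^4\|w\|_2,\label{E-}\\
|(N'(\phi)w,w)|&\lesssim R(\phi)^4\|w\|_Y\|w\|_2 .\label{E0}
\end{align}
For $\sigma>0$ and $\phi,w\in H^\infty$,
\begin{equation}\label{Es}
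|(N'(\phi)w,w)_\sigma|\lesssim R(\phi)^4\big(\|w\|_{H^\sigma}+\|\phi\|_{H^{\sigma+1}}\|w\|_Y\big)\|w\|_{H^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of \eqref{E-} and \eqref{E0}]
By \eqref{K1}, $\|a\|_4\lesssim\|\phi\|_4\|w\|_2\lesssim\rho\|w\|_2$. H\"older's inequality and \eqref{basic} then give
\[
\|G\|_{4/3}\lesssim\rho^4\|w\|_2,\qquad\|b\|_1\lesssim\rho^3\|w\|_2 .
\]
For $g\in H^1$, the antisymmetry of $\K$ gives
\begin{equation}\label{dual}
|(\ii\phi\,\K\cdot b,g)|\le\|b\|_1\|\K(\phi\overline g)\|_\infty .
\end{equation}
By \eqref{K1}, $\|\K(\phi\overline g)\|_\infty\lesssim\rho\|g\|_{H^1}$. Since $A\cdot\nabla w=\dv(Aw)$ and $L^{4/3}\subset H^{-1}$, this proves \eqref{E-}.

For \eqref{E0}, note that $(A\cdot\nabla w,w)=(\ii Vw,w)=0$. Taking $g=w$ in \eqref{dual}, we obtain
\[
|(N'(\phi)w,w)|\lesssim\|a\|_\infty\|\bD\phi\|_2\|w\|_2+\|\phi\|_\infty^2\|w\|_2^2+\|b\|_1\|\K(\phi\overline w)\|_\infty .
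\]
Lemma \ref{Kinf} bounds both $\|a\|_\infty$ and $\|\K(\phi\overline w)\|_\infty$ by a multiple of $R(\phi)\|w\|_Y$. Together with \eqref{R} and \eqref{basic}, this proves \eqref{E0}.
\end{proof}

\begin{proof}[Proof of \eqref{Es}]
We may assume $\phi\ne0$. Put $R=R(\phi)$ and $S=\|\phi\|_{H^{\sigma+1}}$. To keep track of the high norms, define
\[
\|u\|_\cH:=\|u\|_2+S^{-1}\|u\|_{H^\sigma},\qquad
\|f\|_\cA:=\|f\|_\infty+S^{-1}\|\nabla f\|_{H^\sigma},\qquad
W:=\|w\|_Y+\|w\|_\cH .
\]
Then $\|\phi\|_\cA+\|\phi\|_\cH+\|\nabla\phi\|_\cH\lesssim R$, and we have two rules, with constants independent of $S$:
\begin{equation}\label{rules}
\|fu\|_\cH\lesssim\|f\|_\cA\|u\|_\cH,\qquad
\|\K(\overline\phi u)\|_\cA\lesssim R\,\big(\|u\|_Y+\|u\|_\cH\big).
\end{equation}
The first is \eqref{P1}. The second follows from the first, Lemma \ref{Kinf} and the last bound in \eqref{K1}.

Taking $u=\phi$, $u=\nabla\phi$ and $u=w$ in the second rule gives
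\[
\|A\|_\cA+\|\nabla A\|_\cA\lesssim R^2,\qquad\|a\|_\cA\lesssim RW .
\]
By the first rule and \eqref{R}, it follows that $\|\bD\phi\|_\cH+\|\bD\phi\|_Y\lesssim R^3$. Taking $u=\bD\phi$ in the second rule now gives $\|A_0\|_\cA\lesssim R^4$.

We estimate the three terms of \eqref{lin}. By \eqref{P3},
\[
|(A\cdot\nabla w,w)_\sigma|\lesssim S\|\nabla A\|_\cA\|w\|_\cH\|w\|_{H^\sigma}\lesssim SR^2W\|w\|_{H^\sigma}.
\]
Repeated use of the first rule gives $\|G\|_\cH\lesssim R^4W$, so that $\|G\|_{H^\sigma}\lesssim SR^4W$. Finally, up to conjugation, $b$ is a linear combination of the products $\overline w\,\bD\phi$ and $(a\phi)\overline\phi$. Each has the form $uv$ with $\|u\|_\cH\|v\|_\cH\lesssim R^3W$. By \eqref{P2},
\[
\|\phi\,\K(uv)\|_{H^\sigma}\lesssim SR\|u\|_\cH\|v\|_\cH\lesssim SR^4W .
\]
Since $SW\le2S\|w\|_Y+\|w\|_{H^\sigma}$, this proves \eqref{Es}.
\end{proof}

\section{The Approximation Scheme}\label{sec:approx}

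For $1\le n<\infty$ let $\Pi_n$ be the orthogonal projection onto frequencies $|\xi|\le n$, and let $\Pi_\infty$ be the identity. Consider
\begin{equation}\label{Gal}
(\partial_t-\ii\triangle)\phi=\Pi_nN(\phi),\qquad\phi=\Pi_n\phi .
\end{equation}
For $n=\infty$ this is \eqref{CSS}. For finite $n$ it is an ordinary differential equation with a continuous polynomial vector field on the Hilbert space $\Pi_nL^2\subset H^\infty$. It conserves $\|\phi\|_2$, because $(N(\phi),\phi)=0$, and so it is uniquely solvable for all time.

Let $\phi$ solve \eqref{Gal} for some $n\le\infty$, with $\|\phi\|_{L^\infty_tH^1[T]}\le M$. By \eqref{basic}, $\partial_t\phi\in L^\infty_tH^{-1}$, so $\phi$ is continuous with values in $L^2$. Applying Lemma \ref{strich} to $\nabla\phi$ and using \eqref{basic} again, we get
\begin{equation}\label{R8}
\|R(\phi)\|_{L^8([-T,T])}\le C(M),
\end{equation}
uniformly in $n$ and in $T\le1$.

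\subsection{Difference estimate in $L^2$}

\begin{proposition}\label{diff}
For each $M>0$ there is $T_0(M)\in(0,1]$ with the following property. Let $T\le T_0(M)$ and $n\le n'\le\infty$. Let $\phi,\phi'$ solve \eqref{Gal} with parameters $n,n'$ respectively, both with $L^\infty_tH^1[T]$ norm at most $M$. Put $\eta=0$ if $n=n'$, and $\eta=1/n$ otherwise. Then $w=\phi'-\phi$ satisfies
\[
\|w\|^2_{L^\infty_tL^2[T]}\le2\|w(0)\|_2^2+C(M)\eta .
\]
\end{proposition}

\begin{proof}
We have $w=\Pi_{n'}w$ and, by \eqref{FTC},
\begin{equation}\label{weq}
(\partial_t-\ii\triangle)w=\Pi_{n'}\int_0^1N'(\phi+\theta w)w\,\mathrm{d}\theta+e,\qquad e:=(\Pi_{n'}-\Pi_n)N(\phi).
\end{equation}
By \eqref{basic}, $\|e\|_{L^\infty_tH^{-1}}\le C(M)\eta$. Put $X=\|w\|_{L^\infty_tL^2}\le 2M$. Lemma \ref{strich} and \eqref{E-} give
\begin{equation}\label{wY}
\|w\|_{L^8_tY}\le C(M)(X+\eta).
\end{equation}
Since $w\in L^\infty_tH^1$ and $\partial_tw\in L^\infty_tH^{-1}$, the function $\|w\|_2^2$ is absolutely continuous, with derivative $2(\partial_tw,w)$. Also $R(\phi+\theta w)\le R(\phi)+R(\phi')$. Hence \eqref{weq} and \eqref{E0} give
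\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_2^2\Big|\lesssim\big(R(\phi)+R(\phi')\big)^4\|w\|_YX+C(M)\eta .
\]
Integrating, and using H\"older's inequality in time with \eqref{R8} and \eqref{wY}, we find
\[
X^2\le\|w(0)\|_2^2+C(M)T^{3/8}X^2+C(M)\eta .
\]
Choose $T_0(M)$ so that the coefficient of $X^2$ on the right is at most $\frac12$.
\end{proof}

\subsection{Uniform bounds}
For $D>0$ set $T_\star(D):=T_0(2D)$.

\begin{proposition}\label{bounds}
Let $n<\infty$, and let $\phi$ solve \eqref{Gal} with $\|\phi(0)\|_{H^1}\le D$. Then on $[-T_\star(D),T_\star(D)]$,
\[
\|\phi\|_{L^\infty_tH^1}\le\sqrt2\,\|\phi(0)\|_{H^1},\qquad
\|\phi\|_{L^\infty_tH^s}\le C(s,D)\|\phi(0)\|_{H^s}\quad\text{for all }s>1 .
\]
\end{proposition}

\begin{proof}
Suppose that $T\le T_\star(D)$ and $\|\phi\|_{L^\infty_tH^1[T]}\le2D$. Apply Proposition \ref{diff}, with $n'=n$, to $\phi$ and its translate by $h$ in the direction $x_j$. Dividing by $h^2$ and letting $h\to0$ gives $\|\partial_j\phi(t)\|_2^2\le2\|\partial_j\phi(0)\|_2^2$ for $|t|\le T$. Since $\|\phi\|_2$ is conserved,
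\[
\|\phi\|_{L^\infty_tH^1[T]}\le\sqrt2\,\|\phi(0)\|_{H^1}<2D .
\]
By continuity in $T$, this bound holds up to $T=T_\star(D)$.

Now let $\sigma=s-1>0$, and put $E=\|\phi\|_2^2+(\partial_j\phi,\partial_j\phi)_\sigma$, which is comparable to $\|\phi\|_{H^s}^2$. By \eqref{FTC}, $w=\partial_j\phi$ solves $(\partial_t-\ii\triangle)w=\Pi_nN'(\phi)w$. Since $\|w\|_Y\le R(\phi)$, \eqref{Es} gives $|\mathrm{d}E/\mathrm{d}t|\lesssim R(\phi)^5E$. Gronwall's inequality and \eqref{R8} complete the proof.
\end{proof}

\subsection{Difference estimate in $H^{s-1}$}

\begin{proposition}\label{diffs}
For $s\ge1$ and $D>0$ there is $T=T(s,D)\in(0,T_\star(D)]$ such that \eqref{lip} holds for any two solutions $\phi,\phi'$ of \eqref{Gal} with the same finite $n$ and with data in $\mathbb{B}_{H^s}(D)$.
\end{proposition}

\begin{proof}
For $s=1$ this follows from Propositions \ref{diff} and \ref{bounds}. Let $\sigma=s-1>0$ and $T\le T_\star(D)$. The difference $w=\phi'-\phi$ satisfies \eqref{weq} and \eqref{wY} with $e=0$, $\eta=0$ and $M=2D$. By Proposition \ref{bounds}, $\|\phi+\theta w\|_{H^s}\le C(s,D)$. Hence \eqref{Es} gives
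\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}(w,w)_\sigma\Big|\le C(s,D)\big(R(\phi)+R(\phi')\big)^4\big(\|w\|_{H^\sigma}+\|w\|_Y\big)\|w\|_{H^\sigma}.
\]
Integrating as before,
\[
\|w\|^2_{L^\infty_tH^\sigma}\le C(s)\|w(0)\|^2_{H^\sigma}+C(s,D)T^{3/8}\|w\|^2_{L^\infty_tH^\sigma}.
\]
The last term is absorbed if $T=T(s,D)$ is small.
\end{proof}

\section{Completion of the Proof of the Main Theorem}\label{sec:end}

\subsection{Proof of Theorem \ref{main}: Existence and uniqueness}
Uniqueness in $L^\infty_tH^1$ follows from Proposition \ref{diff} with $n=n'=\infty$, applied on successive short time intervals.

Fix $D>0$ and let $I=[-T_\star(D),T_\star(D)]$. Given $\pin\in\mathbb{B}_{H^1}(D)$, let $\phi^{[n]}$ solve \eqref{Gal} with data $\Pi_n\pin$. By Propositions \ref{bounds} and \ref{diff}, the sequence $\phi^{[n]}$ is bounded by $2D$ in $L^\infty_tH^1$ and is Cauchy in $C(I,L^2)$. Call its limit $\phi=\cS(\pin)$. By Fatou's lemma, $\|\phi(t)\|_{H^1}\le2D$ on $I$. By \eqref{FTC} and \eqref{E-}, $N(\phi^{[n]})\to N(\phi)$ in $L^\infty_tH^{-1}$. By \eqref{basic}, $(1-\Pi_n)N(\phi^{[n]})\to0$ in the same space. So $\phi$ solves \eqref{CSS} with $\phi(0)=\pin$.

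Fatou's lemma also transfers the bounds of Section \ref{sec:approx} to the limit. Thus, for $u,v\in\mathbb{B}_{H^1}(D)$ and every $s\ge1$,
\begin{equation}\label{two}
\sup_{t\in I}\|\cS(u)-\cS(v)\|_2\le\sqrt2\,\|u-v\|_2,\qquad
\sup_{t\in I}\|\cS(u)\|_{H^s}\le C(s,D)\|u\|_{H^s}.
\end{equation}
With $D=D_1$, the second bound is \eqref{persist}. In the same way, since $\mathbb{B}_{H^s}(D)\subset\mathbb{B}_{H^1}(D)$, Proposition \ref{diffs} gives \eqref{lip} on $[-T(s,D),T(s,D)]$.

\subsection{Proof of Theorem \ref{main}: Continuity and regularity}
Let $u\in H^s\cap\mathbb{B}_{H^1}(D)$ and $\lambda\ge2$. We compare $\cS(u)$ with $\cS(\Pi_\lambda u)$, and use \eqref{two} with $s+1$ in place of $s$. At each time in $I$,
\[
\|\LP_\lambda\cS(u)\|_2\lesssim\|\cS(u)-\cS(\Pi_\lambda u)\|_2+\lambda^{-s-1}\|\cS(\Pi_\lambda u)\|_{H^{s+1}}
\le C(s,D)\big\|\min(1,\langle\xi\rangle/\lambda)^{s+1}\,\widehat u\big\|_2 .
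\]
For $r>0$, summing geometric series gives $\sum_{\lambda>\Lambda}\lambda^{2s}\min(1,r/\lambda)^{2s+2}\lesssim r^{2s}\min(1,r/\Lambda)^2$. Therefore
\begin{equation}\label{tail}
\sup_{t\in I}\|(1-\LP_{\le\Lambda})\cS(u)\|_{H^s}\le C(s,D)\,\tau_\Lambda(u),\qquad
\tau_\Lambda(u):=\big\|\min(1,\langle\xi\rangle/\Lambda)\,\langle\xi\rangle^s\,\widehat u\big\|_2 .
\end{equation}
The norm $\tau_\Lambda$ is bounded by a fixed multiple of the $H^s$ norm, and $\tau_\Lambda(u)\to0$ as $\Lambda\to\infty$ by dominated convergence. Since $\LP_{\le\Lambda}\cS(u)\in C(I,H^s)$, we conclude that $\cS(u)\in C(I,H^s)$. If also $v\in H^s\cap\mathbb{B}_{H^1}(D)$, then \eqref{two} and \eqref{tail} give
\[
\sup_{t\in I}\|\cS(u)-\cS(v)\|_{H^s}\le C(s,D)\big(\Lambda^s\|u-v\|_2+\|u-v\|_{H^s}+\tau_\Lambda(u)\big).
\]
Letting $v\to u$ in $H^s$, and then $\Lambda\to\infty$, shows that $\cS$ is continuous from $H^s\cap\mathbb{B}_{H^1}(D)$ to $C(I,H^s)$.

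In particular, $\cS(\Pi_\lambda u)\to\cS(u)$ in $C(I,H^s)$ as $\lambda\to\infty$. Each $\cS(\Pi_\lambda u)$ lies in $C(I,H^m)$ for every $m$. It is also smooth in time, by the equation and the smoothness of $N:H^{m+1}\to H^m$. So $\cS(u)$ is a uniform limit of smooth solutions.

By uniqueness, every $H^s$ solution with $\|\phi(0)\|_{H^1}\le D_1$ agrees with $\cS(\phi(0))$ where both are defined, and this gives the extension claimed in (iii). Suppose that the interval of existence of a maximal $H^s$ solution has a finite endpoint. If $\|\phi(t)\|_{H^1}$ stayed bounded along a sequence of times tending to that endpoint, we could restart from one of those times and continue the solution past it. Hence the $H^1$ norm tends to infinity there. Conversely, a global solution is continuous in $H^1$, and so is bounded in $H^1$ on bounded time intervals. This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
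Let $\phi$ be a smooth solution as above, and put $w=\partial_t\phi$. Then $\partial_tA=a$, and the antisymmetry of $\K$ gives $\int a\cdot J=(A_0\phi,w)$. Hence
\[
\frac{\mathrm{d}\mathcal{E}}{\mathrm{d}t}=\big(-\bD_j\bD_j\phi+A_0\phi+\kappa|\phi|^2\phi,\,w\big)=(\ii w,w)=0 .
\]
The mass is conserved because $(N(\phi),\phi)=0$. Both quantities are continuous on $H^1$, so by Theorem \ref{main}(i) they are conserved by every $H^s$ solution.

Since $|\nabla|\phi||\le|\bD\phi|$, the Sobolev inequality applied to $|\phi|^2$ gives $\|\phi\|_4^2\lesssim\|\phi\|_2\|\bD\phi\|_2$. Under our hypotheses it follows that $\|\bD\phi\|_2^2\le4\mathcal{E}$. By \eqref{K1}, $\|A\|_4\lesssim\|\phi\|_2\|\phi\|_4$, and therefore
\[
\|\nabla\phi\|_2\le\|\bD\phi\|_2+\|A\|_4\|\phi\|_4\lesssim(1+\mathcal{M})\,\mathcal{E}^{1/2}.
\]
The corollary now follows from Theorem \ref{main}(iii). \qed

\end{document}
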